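\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\tp}{^{\mathsf T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Char}{Char}

\begin{document}

\title{\Large Modified Davey--Stewartson Systems in Three and More Space Dimensions: B\"acklund Transformations and Point Equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the B\"acklund transformations of Davey--Stewartson systems with time-dependent gain or loss in $n\ge3$ space dimensions. The transformations may have any order, may change the independent variables, need not be invertible, and may involve infinitely many nonlocal variables. We prove that if a generic solution is differentially dependent on finitely many solutions of systems of this kind, then one of them is its image under an explicit point transformation. For the $(3+1)$-dimensional modified Davey--Stewartson system of dust acoustic waves, the known condition for removing the damping term by a point transformation is therefore necessary for removing it by any B\"acklund transformation. We also obtain all equivalence classes of this system and its full symmetry pseudogroup, which contains the known classification of its Lie algebras.
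\end{abstract}

\section{Introduction}

This paper concerns the modified Davey--Stewartson (DS) system
\begin{subequations}\label{MDS}
\begin{align}
&i\psi_t+\psi_{xx}+a_1\psi_{yy}+\psi_{zz}=a_2|\psi|^2\psi+\psi w+ia_3\psi,\\
&w_{xx}+b_1w_{yy}+w_{zz}=b_2\big[(|\psi|^2)_{xx}+(|\psi|^2)_{zz}\big],
\end{align}
\end{subequations}
a model of nonlinear dust acoustic waves. The constants are real and $a_1b_1b_2\neq0$. Gonul, Hasanoglu, Tiryakioglu, Calis and Ozemir \cite{GHTCO} considered fibre-preserving point transformations of a prescribed form and found that these remove the term $ia_3\psi$ when $b_1+2a_1=0$. They also determined the Lie symmetry algebra, whose structure depends on the same condition. It remains to ask whether a transformation involving derivatives, potentials or eigenfunctions of a linear problem can do more.

We answer this for the larger class
\begin{subequations}\label{DS}
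\begin{align}
&i\psi_t+A(\partial)\psi=\big(V+i\gamma(t)\big)\psi,\label{DSa}\\
&B(\partial)V=C(\partial)|\psi|^2,\qquad x\in\R^n,\quad n\ge3.\label{DSb}
\end{align}
\end{subequations}
Here $V$ and $\gamma$ are real, $\gamma$ is analytic, and $A,B,C$ are real symmetric matrices with $A$ and $B$ nonsingular. We write $A(\xi,\eta)=\xi\tp A\eta$ and $A(\xi)=A(\xi,\xi)$. The system is called \emph{coupled} if $C\notin\R B$. Setting $V=a_2|\psi|^2+w$ turns \eqref{MDS} into the coupled system with $\gamma=a_3$ and
\begin{equation}\label{ABC}
A=\mathrm{diag}(1,a_1,1),\quad B=\mathrm{diag}(1,b_1,1),\quad C=a_2B+b_2\,\mathrm{diag}(1,0,1).
\end{equation}
The $(3+1)$-dimensional system of \cite{Oz} also belongs to the class.

In $(2+1)$ dimensions, Lie symmetries of DS systems were found by Champagne and Winternitz \cite{CW}, and variable coefficients were treated in \cite{GO}. Shul'man \cite{Sh} examined which systems of DS type are integrable. The integrable DS I system has B\"acklund transformations that are not point transformations, and these led to the discovery of localized solitons \cite{BLMP}. Point transformations between multidimensional nonlinear Schr\"odinger equations were classified by Kurujyibwami and Popovych \cite{KP}.

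Krasil'shchik and Vinogradov \cite{KV} described B\"acklund transformations as pairs of coverings. Igonin \cite{Ig} used this description to prove nonexistence theorems in two independent variables. With more independent variables, nontrivial coverings are as a rule infinite-dimensional \cite{Ma}, so a nonexistence theorem must allow for such coverings. The form of our result is modelled on theorems about algebraic relations between solutions of ordinary differential equations \cite{NP,FJM}, where linearization has also been used \cite{DF}. We know of no earlier classification of the B\"acklund transformations of \eqref{MDS} or \eqref{DS}.

In Section 2 we compute a family of point transformations and then prove Theorem \ref{main}: every dependence between a generic solution of a coupled system and other solutions comes from this family. Section 3 derives the equivalence classes and the symmetries. All statements are local and all functions are real-analytic.

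\section{Group-Theoretical Analysis}

\subsection{Transformation}\label{sec:point}

Consider a coupled system \eqref{DS} and a second system with coefficients $\tilde A,\tilde B,\tilde C,\tilde\gamma$ and variables $(T,X,\Psi,W)$. Extending the calculation in \cite{GHTCO}, we begin with
\begin{equation}\label{ansatz}
\begin{gathered}
T=T(t),\qquad X=G(t)x+\mu(t),\qquad GAG\tp=\dot T\tilde A,\\
\psi=r(t,x)\Psi,\qquad V=\dot TW+S(t,x).
\end{gathered}
\end{equation}
Section \ref{sec:red} will show that this form is forced. If $\Psi$ satisfies its Schr\"odinger equation and $\psi=r\Psi$, then \eqref{DSa} becomes
\begin{equation}\label{bs}
V-\dot TW=\frac{b\cdot\nabla_X\Psi}{\Psi}+s,\qquad
b=iX_t+2GA\frac{\nabla r}{r},\qquad
s=\frac{ir_t+A(\partial)r}{r}-i\gamma+i\dot T\tilde\gamma(T).
\end{equation}
So we require $b=0$ and $s=S$. The first condition reads
\begin{equation}\label{gradr}
\nabla r/r=-\tfrac i2A^{-1}G^{-1}(\dot Gx+\dot\mu).
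\end{equation}
The right side is imaginary, so $|r|$ does not depend on $x$. Equation \eqref{DSb} then goes over into its counterpart if, for some $\beta_1(t)\neq0$,
\begin{equation}\label{det2}
GBG\tp=\beta_1\tilde B,\qquad |r|^2GCG\tp=\dot T\beta_1\tilde C,\qquad B(\partial)S=0.
\end{equation}

Put $Y=G^{-1}\dot G$, $g=\ddot T/\dot T$ and $\varepsilon=\operatorname{sgn}\dot T$. Compatibility of \eqref{gradr} gives $YA=AY\tp$. Differentiating $GAG\tp=\dot T\tilde A$ gives $YA+AY\tp=gA$. Hence $Y=\frac g2I$ and $G=|\dot T|^{1/2}G_0$ with $G_0$ constant. By \eqref{det2}, $\beta=\beta_1/|\dot T|$ and $\kappa=|r|^2/|\dot T|$ are constant as well, and
\begin{equation}\label{alg}
G_0AG_0\tp=\varepsilon\tilde A,\qquad G_0BG_0\tp=\beta\tilde B,\qquad \kappa\,G_0CG_0\tp=\varepsilon\beta\tilde C.
\end{equation}
Integrating \eqref{gradr} and taking the real part of $s=S$, we find
\begin{equation}\label{trans}
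\begin{gathered}
X=|\dot T|^{1/2}G_0x+\mu,\qquad \psi=(\kappa|\dot T|)^{1/2}e^{i\theta}\Psi,\qquad V=\dot TW-\theta_t-A(\nabla\theta),\\
\theta=-\tfrac g8\,x\tp A^{-1}x-\tfrac12\,x\tp A^{-1}G^{-1}\dot\mu+\sigma(t).
\end{gathered}
\end{equation}
The imaginary part of $s$ is $\frac g2-\frac{ng}4-\gamma+\dot T\tilde\gamma$. The function $S$ is a polynomial in $x$ with quadratic part $\frac18\{T,t\}\,x\tp A^{-1}x$, where $\{T,t\}=\dot g-\frac12g^2$ is the Schwarzian derivative. The remaining conditions are therefore
\begin{equation}\label{ode}
\frac{2-n}{4}\,\frac{\ddot T}{\dot T}=\gamma(t)-\dot T\,\tilde\gamma(T),\qquad \tr(A^{-1}B)\,\{T,t\}=0.
\end{equation}

\begin{proposition}\label{point}
Let the constants $G_0$, $\beta\ne0$, $\kappa>0$ and the function $T(t)$ satisfy \eqref{alg} and \eqref{ode}. For arbitrary $\mu(t)$ and $\sigma(t)$, the transformation \eqref{trans} maps the solutions of the two systems onto each other.
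\end{proposition}

There is also a discrete transformation. If $(\Psi,W)$ solves the system with coefficients $(\tilde A,\tilde B,\tilde C,\tilde\gamma)$, then $(\bar\Psi,-W)$ solves the one with $(-\tilde A,\tilde B,-\tilde C,\tilde\gamma)$. We call it the \emph{conjugate} solution.

\subsection{B\"acklund correspondences}\label{sec:def}

Let $\cZ$ be a space with real coordinates $t,x,z_1,z_2,\dots$, finite or countable in number, and commuting total derivatives
\[
D_\nu=\partial_\nu+\sum_aZ^a_\nu\,\partial_{z_a},\qquad \nu=0,\dots,n,\qquad D_0=D_t .
\]
At a regular point, the infinite prolongation of any compatible analytic system has this form, whatever auxiliary unknowns it contains. Functions on $\cZ$ are germs at a fixed point of complex-valued real-analytic functions of finitely many coordinates. Let $K$ be their field of fractions, and put $D=(D_1,\dots,D_n)$ and
\[
K_0=\{f\in K:Df=0\},\qquad \cD=K[D_t,D],\qquad \cD_x=K[D].
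\]
The contact forms make up the $K$-vector space $N$ with basis $\delta z_a$. We set $\delta f=\sum_af_{z_a}\delta z_a$. The rule $D_\nu\delta z_a=\delta Z_\nu^a$ makes $N$ a left $\cD$-module, and $\delta$ commutes with each $D_\nu$.

A \emph{solution on $\cZ$} of a system \eqref{DS} is a tuple of functions $U=(T,X,\Psi,W)$, with $T=X^0$, $X$ and $W$ real, such that $\det(D_\nu X^\lambda)\ne0$ and the equations hold for the total derivatives $\tilde D_\nu$ defined by $\tilde D_\nu X^\lambda=\delta_\nu^\lambda$. The variation at fixed $(T,X)$ is
\[
\tilde\delta f=\delta f-\sum_\nu(\tilde D_\nu f)\,\delta X^\nu .
\]
It commutes with the $\tilde D_\nu$. Hence the generators of the module
\[
M(U)=\cD\,\tilde\delta\Psi+\cD\,\tilde\delta\bar\Psi+\cD\,\tilde\delta W\subset N
\]
satisfy the system linearized at $U$.

Any such $(T,X)$ can serve as base coordinates of $\cZ$, so we may let one distinguished solution $u=(t,x,\psi,V)$ use $(t,x)$. After a linear change of $x$ we have $B_{11}\neq0$. The parametric derivatives of \eqref{DS} are then
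\begin{equation}\label{param}
D^\alpha\psi,\qquad D^\alpha\bar\psi,\qquad D_t^kD^\alpha V\quad(\alpha_1\le1\text{ in the last family}).
\end{equation}
Every derivative of $u$ is a polynomial in these, with coefficients analytic in $t$, and the system imposes no relation among them. We call $u$ \emph{generic} if the variations of \eqref{param} are linearly independent over $K$. They then form a basis of $M(u)$. We say that $u$ \emph{depends on} solutions $U_1,\dots,U_m$ if
\begin{equation}\label{dep}
M(u)\cap\big(M(U_1)+\dots+M(U_m)\big)\neq0.
\end{equation}
A \emph{B\"acklund correspondence} is a space $\cZ$ with a generic solution $u$ that depends on a solution $U$. The latter need not be generic.

Condition \eqref{dep} says only that the solutions cannot be varied independently. It covers the following situations.
\begin{itemize}
\item[(a)] \emph{Differential substitutions.} Here $\cZ$ is the prolongation of \eqref{DS} itself, so $N=M(u)$. Condition \eqref{dep} fails only if $M(U)=0$, that is, if the substitution returns the same solution for every input.
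\item[(b)] \emph{Pairs of coverings} \cite{KV}. Here $u$ and $U$ are both generic. If \eqref{dep} fails, then $M(U)$ embeds in $N/M(u)$, the module of variations with $u$ fixed. This is impossible if the fibre over $u$ is finite-dimensional. It is also impossible if the fibre depends only on functions of fewer than $n$ variables, as in a Darboux transformation.
\item[(c)] \emph{Implicit relations and superposition formulas.} Suppose that the solutions share their independent variables and that $F(t,x,[u],[U_1],\dots,[U_m])=0$, where the gradient of $F$ in the variables \eqref{param} is not zero on $\cZ$. Applying $\delta$ gives \eqref{dep}.
\end{itemize}

\subsection{Linearized system}

From now on $u$ is a generic solution of a coupled system, and
\[
\rho=|\psi|^2,\qquad c(\xi)=C(\xi)/B(\xi).
\]
Since $n\geq3$, nonsingular quadratic forms are irreducible. In particular $B$ and $C$ are coprime.

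Let $\cP$ be the ring of formal pseudo-differential operators with symbols $\sum_{j\le d}p_j(\xi)$, where $p_j\in K(\xi)$ is homogeneous of degree $j$. The symbol of $D_i$ is $\xi_i$, and the product is
\[
p\circ q=\sum_\alpha\frac1{\alpha!}\,\partial_\xi^\alpha p\;D^\alpha q.
\]
Nonzero principal symbols are invertible, so $\cP$ is a division ring. It contains the Noetherian domain $\cD_x$ and hence its Ore quotient ring. Therefore $\cP$ is flat over $\cD_x$.

Let $M'\subset N$ be a submodule, stable under complex conjugation, with $M'\cap M(u)=0$. We work in the left $\cP$-vector space
\[
\cN=\cP\otimes_{\cD_x}(N/M'),\qquad D_t(P\otimes\omega)=P_t\otimes\omega+P\otimes D_t\omega,
\]
where $P_t$ is obtained by applying $D_t$ to the coefficients of $P$. We keep the notation $\delta f$ for images in $\cN$. The set
\[
\Bbbk=\{f\in K:\ \delta f=0\text{ in }\cN\}
\]
is a subfield, stable under conjugation and under each $D_\nu$. It contains $t$ and $x$. It also contains $K_0$, because $D_1$ is invertible in $\cP$.

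By genericity and flatness, $\delta\psi$ and $\delta\bar\psi$ are independent over $\cP$. They span a plane $\cM\subset\cN$. In $\cN$ the linearized system reads
\begin{equation}\label{lin}
\begin{gathered}
\delta V=c(D)\,\delta\rho,\qquad D_t\delta\psi=\Lambda_1\delta\psi+\Lambda_2\delta\bar\psi,\\
\Lambda_1=iA(D)-iV+\gamma-i\psi\,c(D)\,\bar\psi,\qquad \Lambda_2=-i\psi\,c(D)\,\psi .
\end{gathered}
\end{equation}
Thus $M(u)$ is mapped into $\cM$.

\medskip\noindent\textbf{Injectivity.}
We show that this map is injective. Let $Q_{k\alpha}\in\cP$ be the coefficient of $\delta\psi$ in
\[
\delta(D_t^kD^\alpha V)=D^\alpha c(D)D_t^k\delta\rho .
\]
It suffices to show, for each $\ell$, that the $Q_{k\alpha}$ with $k<\ell$, $|\alpha|\le\ell$, $\alpha_1\le1$ are linearly independent over $K$ modulo $\cD_x$.

Let $\cR$ be the ring of polynomials in the variables \eqref{param} with coefficients analytic in $t$. It embeds in $K$ by genericity. By \eqref{lin}, the homogeneous components of $Q_{k\alpha}$ lie in $\cR\otimes_\C\C(\xi)$. Expand them in a $\C$-basis that includes the monomials. The required independence then means that some minor, an element of $\cR$, is nonzero. To prove this we may evaluate on any one solution of \eqref{DS} and its conjugate, with $\psi$ and $\bar\psi$ treated as unrelated unknowns. We take
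\[
\psi=0,\qquad V=0,\qquad \bar\psi=\sum_{l=1}^\ell\varphi_l,\qquad
\varphi_l=\exp\Big(\eta_l\cdot x-iA(\eta_l)(t-t_0)+\int_{t_0}^t\gamma\Big),
\]
with distinct $\eta_l\in\C^n$.

On this solution $\Lambda_1=iA(D)+\gamma$, $\Lambda_2=0$ and $\delta\rho=\bar\psi\,\delta\psi$. By induction, the coefficient of $\delta\psi$ in $D_t^k\delta\rho$ has symbol $\sum_l\varphi_l\,\pi_k(\tau_l)$, where
\[
\tau_l=iA(\xi)-iA(\eta_l),\qquad \pi_0=1,\qquad \pi_{k+1}(\tau)=(\partial_t+\tau+2\gamma)\pi_k(\tau).
\]
The polynomial $\pi_k$ is monic of degree $k$. At the point $(t_0,0)$, a combination $\sum\lambda_{k\alpha}Q_{k\alpha}$ with $\lambda_{k\alpha}\in\C$ is therefore the expansion at large $\xi$ of
\[
\sum_{l=1}^\ell f(\tau_l,\xi+\eta_l)\,c(\xi+\eta_l),\qquad f(\tau,\zeta)=\sum\lambda_{k\alpha}\,\pi_k(\tau)\,\zeta^\alpha .
\]
Suppose that this sum is a polynomial. The denominators $B(\xi+\eta_l)$ are distinct irreducible polynomials, so each term is a polynomial. With $\zeta=\xi+\eta_l$ we obtain
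\[
f\big(iA(\zeta)-2iA(\eta_l,\zeta),\,\zeta\big)\equiv0\pmod{B(\zeta)},\qquad l=1,\dots,\ell.
\]
Over the integral domain $\C[\zeta]/(B)$, the polynomial $f$ has degree less than $\ell$ in $\tau$ and has $\ell$ distinct roots. So it is zero. The monomials $\zeta^\alpha$ with $\alpha_1\le1$ are independent modulo $B$, whence all $\lambda_{k\alpha}$ vanish.

\begin{lemma}\label{inj}
The map $M(u)\to\cN$ is injective. In particular, no nonzero element of $M(u)$ is annihilated by a nonzero operator in $\cD_x$.
\end{lemma}

\noindent\textbf{Decoupling.}
We next split $\cM$ by the standard formal diagonalization (see \cite{Ta,MSY}). Suppose that $y\in\cN$ satisfies $D_ty=\Lambda_1y+\Lambda_2\bar y$. Assume that $\Lambda_2$ has order at most $0$ and that $\Lambda_1$ has principal symbol $ia(\xi)$, with $a$ a nonzero real quadratic form. The element $e=y+H\bar y$ satisfies $D_te=Le$ with $L=\Lambda_1+H\bar\Lambda_2$, provided that
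\[
\Lambda_1H-H\bar\Lambda_1=\Lambda_2+H_t-H\bar\Lambda_2H.
\]
We seek $H=\sum_{j\le-2}H_j$. The component of degree $j+2$ of this equation expresses $2iaH_j$ through the $H_{j'}$ with $j'>j$. So $H$ exists and is unique, and $y=(1-H\bar H)^{-1}(e-H\bar e)$.

For $y=\delta\psi$ this gives a basis $e,\bar e$ of $\cM$. Suppose that a line spanned by $e+P\bar e$, with $P\ne0$, were stable under $D_t$. Then $LP=P_t+P\bar L$, and principal symbols would give $iA=-iA$, which is false.

\begin{lemma}\label{split}
The space $\cM$ has a basis $e,\bar e$ with $D_te=Le$, where $L-\Lambda_1$ has order at most $-2$. Its only $D_t$-stable subspaces are $0$, $\cP e$, $\cP\bar e$ and $\cM$. Moreover $\delta\rho=Re+\bar R\bar e$, where $R$ has order $0$ and principal symbol $\bar\psi$.
\end{lemma}

\noindent\textbf{Restriction to hyperplanes.}
The last preparation concerns elements that are derivatives in almost every direction. Let $\hat c=\hat C/\hat B$ be a quotient of quadratic forms over $K$, with $\hat B$ nonsingular. Let $F\subset\cN$ be a finite-dimensional $K$-subspace and let $h_0,h_1,h_2\in\cN$. Suppose that
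\begin{equation}\label{hyp}
h_0+c(\xi)h_1+\hat c(\xi)h_2\in A(\xi,D)F
\end{equation}
for all $\xi\in\R^n$ outside a proper algebraic subset. Suppose also that the $h_j$ are not all zero.

Choose a $\cP$-linear map $\pi:\cN\to\cP$ that does not kill all the $h_j$. Let $y_j(\eta)$ be the components of the symbols of the $\pi(h_j)$ in the highest degree that occurs among them. As $\pi(F)$ is finite-dimensional, the principal symbols of its elements and the $y_j$ have a common denominator $\Delta(\eta)$. For each admissible $\xi$, the function $y_0+c(\xi)y_1+\hat c(\xi)y_2$ of $\eta$ is either zero or $A(\xi,\eta)$ times one of those principal symbols. Hence the polynomial
\[
B(\xi)\hat B(\xi)\Delta(\eta)\big(y_0(\eta)+c(\xi)y_1(\eta)+\hat c(\xi)y_2(\eta)\big)
\]
vanishes at all real points of the hypersurface $A(\xi,\eta)=0$ with $\xi$ admissible. These points are Zariski dense in it. Consequently, on a general hyperplane $\Pi=\{\xi:A(\xi,\eta)=0\}$ over the algebraic closure $K^{\rm a}$ of $K$, there is a nontrivial relation
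\begin{equation}\label{rel}
y_0+y_1c+y_2\hat c=0 .
\end{equation}

Since $n\ge3$, a general hyperplane contains a point of an irreducible quadric cone lying outside any prescribed proper closed subset of that cone. We use this in the first two of the following three cases.
\begin{itemize}
\item If $h_2=0$, then $y_2=0$. Multiply \eqref{rel} by $B$ and evaluate at a point of $\Pi$ with $B=0\ne C$. This gives $y_1=0$ and then $y_0=0$.
\item Let $1,c,\hat c$ be independent over $K$, with $\hat B$ not proportional to $B$. Multiply \eqref{rel} by $B\hat B$. A point of $\Pi$ with $B=0\neq C\hat B$ gives $y_1=0$, and a point with $\hat B=0\ne\hat CB$ gives $y_2=0$. Then $y_0=0$.
\item Let $1,c,\hat c$ be independent over $K$, with $\hat B$ proportional to $B$. We may take $\hat B=B$. Then every general $\Pi$ is a component of a quadric $y_0B+y_1C+y_2\hat C=0$. As $B$ is irreducible, the reducible quadrics of this net form a family of dimension at most one. Each has at most two components, whereas the hyperplanes form a family of dimension $n-1\ge2$.
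\end{itemize}
Each case is contradictory, and we have proved the following.

\begin{lemma}\label{plane}
Assume \eqref{hyp}. If $h_2=0$, or if $1,c,\hat c$ are linearly independent over $K$, then $h_0=h_1=h_2=0$.
\end{lemma}

\subsection{Reduction to a point transformation}\label{sec:red}

Assume that $u$ depends on solutions $U_1,\dots,U_m$ of arbitrary systems \eqref{DS}, coupled or not. We show in five steps that one of them is related to $u$ by \eqref{trans}. A dot now denotes $D_t$.

\medskip\noindent\textbf{Step 1: the independent variables.}
Filter $\cD$ by order, so that $\operatorname{gr}\cD=K[\tau,\xi]$. For a finitely generated $\cD$-module $M$, let $\Char M\subset(K^{\rm a})^{n+1}$ be the support of $\operatorname{gr}M$ for a good filtration. We use three standard facts \cite[Appendix D]{HTT}, \cite{Bj}. The set $\Char M$ is independent of the good filtration. In a short exact sequence, the characteristic variety of the middle term is the union of the other two. The dimension of $\Char M$ is the degree of growth of the filtration.

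For a solution $U$, let $\tilde\xi_a$ be the symbol of $\tilde D_a$, $1\le a\le n$. Give $\tilde\delta\Psi,\tilde\delta\bar\Psi,\tilde\delta W$ the degrees $0,0,1$. By the linearized equations, $\tilde A(\tilde\xi)$ kills the first two generators of $\operatorname{gr}M(U)$ and $\tilde B(\tilde\xi)$ kills the third. Hence
\[
\Char M(U)\subset\{\tilde A(\tilde\xi)\tilde B(\tilde\xi)=0\},\qquad \Char M(u)\subset\{A(\xi)B(\xi)=0\}.
\]
If $0\ne\omega\in M(u)$, then $\cD\omega$ contains a copy of $\cD_x$ by Lemma \ref{inj} with $M'=0$. So $\Char\cD\omega$ has dimension at least $n$, and it contains $\{A=0\}$ or $\{B=0\}$.

Call $U$ \emph{aligned} if one of $\tilde A(\tilde\xi)$, $\tilde B(\tilde\xi)$ is proportional to one of $A(\xi)$, $B(\xi)$. Let $M'$ be the sum of the $M(U_j)$ that are not aligned. By the previous paragraph and the irreducibility of these quadrics, $M'\cap M(u)=0$. We form $\cN$ with this $M'$. By \eqref{dep} and Lemma \ref{inj}, the images in $\cN$ of $M(u)$ and of the sum of the aligned $M(U_j)$ have a nonzero intersection.

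Let $U$ be aligned. The $\tilde\xi_a$ and the $\xi_i$ span the same space, namely the span of the first derivatives of the common quadratic form. Hence $T\in K_0$, and with $G_{ai}=D_iX^a$ we have
\[
D=G\tp\tilde D,\qquad D_t=\dot T\tilde D_0+\dot X\cdot\tilde D,\qquad GEG\tp=\lambda\tilde E,
\]
for some $E\in\{A,B\}$, $\tilde E\in\{\tilde A,\tilde B\}$ and $\lambda\in K$. Applying $\delta$ to the last equation gives
\[
(GED)_b\,\delta X^a+(GED)_a\,\delta X^b=\tilde E_{ab}\,\delta\lambda .
\]
If $\delta X\neq0$ in $\cN$, apply a $\cP$-linear functional that does not kill it and take symbols of the highest degree. We obtain $yv\tp+vy\tp=\lambda'\tilde E$, with $y\ne0$ and $v=GE\xi\neq0$. The left side has rank one or two, and the right side has rank $0$ or $n$. This is impossible. Therefore $T,X\in\Bbbk$, and $\tilde\delta=\delta$ in $\cN$.

\medskip\noindent\textbf{Step 2: an intertwining operator.}
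For aligned $U$ put $\tilde\rho=|\Psi|^2$ and $\tilde c=\tilde B(\tilde D)^{-1}\tilde C(\tilde D)\in\cP$. Then $\delta W=\tilde c\,\delta\tilde\rho$ and $D_t\delta\Psi=\tilde\Lambda_1\delta\Psi+\tilde\Lambda_2\delta\bar\Psi$, where
\[
\tilde\Lambda_1=\dot T\big(i\tilde A(\tilde D)-iW+\tilde\gamma-i\Psi\,\tilde c\,\bar\Psi\big)+\dot X\cdot\tilde D,\qquad
\tilde\Lambda_2=-i\dot T\,\Psi\,\tilde c\,\Psi .
\]
Decoupling gives an element $\tilde e$ with $D_t\tilde e=\tilde L\tilde e$, where $\tilde L-\tilde\Lambda_1$ has order at most $-2$. The image of $M(U)$ lies in the $D_t$-stable space $\tilde\cM=\cP\tilde e+\cP\bar{\tilde e}$. We do not assume that $\tilde e$ and $\bar{\tilde e}$ are independent.

The sum of the spaces $\tilde\cM$ meets $\cM$ in a nonzero subspace that is stable under $D_t$ and conjugation. By Lemma \ref{split} this sum contains $e$. Choose a basis of the sum among the vectors $\tilde e,\bar{\tilde e}$, expand $e$ in it, and apply $D_t$. Comparing a nonzero coefficient, we find one $U=U_j$ such that, after passing to its conjugate if necessary,
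\begin{equation}\label{inter}
LP=P_t+P\tilde L\qquad\text{for some }0\neq P\in\cP .
\end{equation}
We fix this $U$.

\medskip\noindent\textbf{Step 3: transport equations.}
Let $P$ be any nonzero solution of \eqref{inter}. Write its symbol as $p+pq+\cdots$, where $p$ has degree $d$ and $q$ has degree $-1$.

In degree $d+2$, equation \eqref{inter} says that $L$ and $\tilde L$ have the same principal symbol. That is,
\begin{equation}\label{GAG}
GAG\tp=\dot T\tilde A .
\end{equation}
So the entries of $G\tp\tilde A^{-1}G=\dot TA^{-1}$ lie in $K_0$. The array $(D_iD_jX)\tp\tilde A^{-1}D_lX$ is thus antisymmetric in $j,l$. It is also symmetric in $i,j$, so it vanishes. Hence $X=Gx+\mu$, with the entries of $G$ and $\mu$ in $K_0$.

The symbol of $\tilde c$ is now exactly $\hat c(\xi)=\tilde C(G^{-\mathsf T}\xi)/\tilde B(G^{-\mathsf T}\xi)$, whose coefficients lie in $K_0$. The symbols of $L$ and $\tilde L$ begin with $iA(\xi)+l_0$ and $iA(\xi)+\tilde l_1+\tilde l_0$, where
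\[
l_0=\gamma-iV-i\rho\,c,\qquad \tilde l_1=(G^{-1}\dot X)\cdot\xi\in\Bbbk[\xi],\qquad
\tilde l_0=\dot T(\tilde\gamma-iW-i\tilde\rho\,\hat c).
\]
The components of \eqref{inter} of degrees $d+1$ and $d$ give
\begin{align}
2iA(\xi,D)p&=\tilde l_1\,p,\label{tr1}\\
2iA(\xi,D)q+l_0-\tilde l_0&=\big(D_tp+\partial_\xi p\cdot D\tilde l_1-iA(D)p\big)/p,\label{tr2}
\end{align}
where \eqref{tr1} was used to simplify \eqref{tr2}.

Fix a real $\xi$ outside a suitable proper algebraic subset. Divide \eqref{tr1} by $p$ and apply $\delta$. This gives $A(\xi,D)\big(\delta p(\xi)/p(\xi)\big)=0$. Since $A(\xi,D)$ is invertible in $\cP$, we have $p(\xi)\in\Bbbk$. A rational function with values in $\Bbbk$ on a Zariski dense set of real points is defined over $\Bbbk$: its numerator and denominator can be found from linear equations with coefficients in $\Bbbk$. Thus
\begin{equation}\label{pk}
p\in\Bbbk(\xi).
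\end{equation}
The right side of \eqref{tr2} therefore lies in $\Bbbk(\xi)$, and applying $\delta$ yields
\begin{equation}\label{key}
\delta(V-\dot TW)+c(\xi)\,\delta\rho-\hat c(\xi)\,\dot T\delta\tilde\rho=2A(\xi,D)\,\delta q(\xi).
\end{equation}

All the $\delta q(\xi)$ lie in one finite-dimensional $K$-space, spanned by the variations of the coefficients of the numerator and denominator of $q$. So Lemma \ref{plane} applies to \eqref{key}. Since $\delta\rho\ne0$, the functions $1,c,\hat c$ are dependent, and $\hat c=\lambda_0+\lambda_1c$. Applying $D$ to the coefficients shows that $\lambda_0,\lambda_1\in K_0$. Substitute this in \eqref{key} and use the case $h_2=0$ of the lemma. We obtain
\begin{equation}\label{rho}
\delta\rho=\lambda_1\dot T\,\delta\tilde\rho .
\end{equation}
In particular $\lambda_1\ne0$ and $\Psi\ne0$.

\medskip\noindent\textbf{Step 4: the short wave.}
By \eqref{rho}, the $D_t$-stable space $\cM\cap\tilde\cM$ contains $\delta\rho$, which has nonzero components along both $e$ and $\bar e$. By Lemma \ref{split}, $\cM\subset\tilde\cM$. Hence the two spaces are equal, with basis $\tilde e,\bar{\tilde e}$.

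The stable line $\cP\tilde e$ is $\cP e$ or $\cP\bar e$. It is not $\cP\bar e$, because $\tilde L$ has principal symbol $iA$ and $\bar L$ has principal symbol $-iA$. So $e=P\tilde e$ for some $P$. This $P$ satisfies \eqref{inter}, so its principal symbol $p$ satisfies \eqref{pk}.

As in Lemma \ref{split}, $\delta\tilde\rho=\tilde R\tilde e+\bar{\tilde R}\bar{\tilde e}$, where $\tilde R$ has principal symbol $\bar\Psi$. The $\tilde e$-component of \eqref{rho} is $RP=\lambda_1\dot T\tilde R$, so $\bar\psi\,p=\lambda_1\dot T\bar\Psi$. Thus $\bar\psi/\bar\Psi\in K\cap\Bbbk(\xi)=\Bbbk$, and by conjugation
\[
\psi=r\Psi,\qquad r\in\Bbbk .
\]

\noindent\textbf{Step 5: the long wave.}
Identity \eqref{bs} now holds with total derivatives, and $s$ and the entries of $b$ lie in $\Bbbk$. Applying $\delta$ gives
\[
\delta(V-\dot TW)=b\cdot\tilde D\,(\delta\psi/\psi).
\]
The left side is real, while $\delta\psi$ and $\delta\bar\psi$ are independent over $\cP$. Hence $b=0$. Therefore $V=\dot TW+S$ with $S=s\in\Bbbk$, and $|r|^2\in K_0$ by \eqref{gradr}.

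Now $\delta V=\dot T\delta W$ and $\delta\rho=|r|^2\delta\tilde\rho$. It follows that $\big(|r|^2c(D)-\dot T\hat c(D)\big)\delta\tilde\rho=0$, and so $|r|^2c=\dot T\hat c$. As $c=C/B$ is in lowest terms, this gives the first two equations of \eqref{det2}. Subtracting the two long-wave equations then gives $B(D)S=0$.

All the determining equations of Section \ref{sec:point} now hold, with $K_0$ in place of the functions of $t$. Their solution there used only differentiation and the integration of \eqref{gradr}, which is valid wherever $r$ is regular and nonzero. We arrive at the main result.

\begin{theorem}\label{main}
Let $n\geq3$, and let $u$ be a generic solution on $\cZ$ of a coupled system \eqref{DS}. Let $U_1,\dots,U_m$ be solutions on $\cZ$ of arbitrary systems \eqref{DS}, each in its own independent variables. If $u$ depends on $U_1,\dots,U_m$, then some $U_j$ or its conjugate is related to $u$ by \eqref{trans}, subject to \eqref{alg} and \eqref{ode}.

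These identities hold locally outside a proper analytic subset of $\cZ$. The parameters $T,\mu,\sigma$ are annihilated by $D_1,\dots,D_n$, and $G_0,\beta,\kappa$ are annihilated by all total derivatives. Thus, along each solution of $\cZ$, the relation is a point transformation from Proposition \ref{point}, possibly combined with conjugation.
\end{theorem}

\begin{remark}
\rm The coupling hypothesis cannot be dropped. If $C=\lambda B$, then $h=V-\lambda|\psi|^2$ satisfies $B(\partial)h=0$. Two generic solutions that share $h$ and are otherwise unrelated are dependent, but no point transformation connects them. The hypothesis $n\ge3$ is also needed, in view of the transformations in \cite{BLMP}.
\end{remark}

\section{Equivalence and Symmetries}

\subsection{The general class}

Suppose that a B\"acklund correspondence exists, and evaluate the identities of Theorem \ref{main} at a point of $\cZ$. The values of $G_0,\beta,\kappa$ solve \eqref{alg}. The values of the $D_t^kT$ are the derivatives of a formal power series that solves \eqref{ode}. This series converges, because the first equation of \eqref{ode} is an analytic ordinary differential equation. So the two systems are point equivalent.

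For a differential substitution we have $N=M(u)$. By Lemma \ref{inj}, the elements of $K_0$ are then functions of $t$ alone.

Finally, \eqref{alg} shows that the second system must be coupled. The linear and the cubic Schr\"odinger equations give solutions of uncoupled systems, with $W=\lambda|\Psi|^2$ and $\tilde C=\lambda\tilde B$.

\begin{corollary}
For a coupled system \eqref{DS} the following statements hold.
\begin{itemize}
\item[(i)] It has a B\"acklund correspondence with another system \eqref{DS} if and only if the two are locally point equivalent.
\item[(ii)] A differential substitution of any order from it to a system \eqref{DS} either returns one fixed solution or is a transformation \eqref{trans}, possibly combined with conjugation.
\item[(iii)] A generic solution does not depend on any finite family of solutions of linear or cubic Schr\"odinger equations $i\Psi_T+\tilde A(\partial)\Psi=(\lambda|\Psi|^2+i\tilde\gamma(T))\Psi$.
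\item[(iv)] A generic solution is given by no superposition formula in terms of other solutions, unless it is a point transform of one of them.
\end{itemize}
\end{corollary}

For $\tilde\gamma=0$, the first equation of \eqref{ode} gives $g=4\gamma/(2-n)$. It is always solvable for $T$, and
\[
\{T,t\}=\frac4{2-n}\Big(\dot\gamma+\frac{2\gamma^2}{n-2}\Big).
\]
The second equation of \eqref{ode} then decides when $\gamma$ can be removed.

\begin{corollary}\label{damp}
A coupled system \eqref{DS} has a B\"acklund correspondence with some system having $\tilde\gamma=0$ if and only if
\[
\tr(A^{-1}B)=0,\qquad\text{or}\qquad\gamma=0,\qquad\text{or}\qquad\gamma=\frac{n-2}{2(t-t_0)}\ \text{ for some }t_0 .
\]
\end{corollary}

\subsection{The dust acoustic system}

For \eqref{ABC} we have $\tr(A^{-1}B)=(b_1+2a_1)/a_1$. Take two systems \eqref{MDS}. Allowing for conjugation, \eqref{alg} holds with $\varepsilon$ replaced by a sign $\varepsilon'$, where $\varepsilon'=\varepsilon$ without conjugation and $\varepsilon'=-\varepsilon$ with it.

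The matrix $CB^{-1}=\mathrm{diag}(a_2+b_2,a_2,a_2+b_2)$ has one double and one simple eigenvalue. By \eqref{alg}, $G_0$ conjugates it to a multiple of $\tilde C\tilde B^{-1}$. So $G_0$ preserves the $(x,z)$-plane and the $y$-axis. On the plane, \eqref{alg} shows that $G_0$ is orthogonal and $\varepsilon'=\beta=1$. If $\nu$ is the square of the $y$-entry of $G_0$, the remaining conditions are
\begin{equation}\label{scal}
(\tilde a_1,\tilde b_1)=\nu\,(a_1,b_1),\qquad(\tilde a_2,\tilde b_2)=\kappa\,(a_2,b_2),\qquad\nu,\kappa>0 .
\end{equation}

The first equation of \eqref{ode} becomes $g=4(\tilde a_3\dot T-a_3)$, which implies
\[
\{T,t\}=8\big(\tilde a_3^2\dot T^2-a_3^2\big).
\]
If $b_1+2a_1=0$, then \eqref{ode} is solvable for all $a_3,\tilde a_3$. Otherwise $a_3$ and $\tilde a_3$ must be both zero or both nonzero, and we may take $T=t$ or $T=a_3t/\tilde a_3$ respectively. Setting the two systems equal gives the symmetries.

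\begin{corollary}\label{dust}
\leavevmode
\begin{itemize}
\item[(i)] Two systems \eqref{MDS} are connected by a B\"acklund correspondence if and only if \eqref{scal} holds and either $b_1+2a_1=0$, or $a_3$ and $\tilde a_3$ are both zero or both nonzero.
\item[(ii)] In particular, if $a_3\neq0$ and $b_1+2a_1\ne0$, no B\"acklund correspondence removes the term $ia_3\psi$.
\item[(iii)] The nonconstant differential substitutions of \eqref{MDS} into itself are exactly the point transformations \eqref{trans} with $\kappa=1$, $G_0\in O(2)\times\{\pm1\}$, arbitrary $\mu$ and $\sigma$, and
\[
\begin{array}{ll}
T=c_1t+c_0&\text{if }a_3=0,\\[2pt]
e^{-4a_3T}=c_1e^{-4a_3t}+c_0&\text{if }a_3\ne0,\ b_1+2a_1=0,\\[2pt]
T=t+c_0&\text{if }a_3\ne0,\ b_1+2a_1\ne0.
\end{array}
\]
Here $c_1\neq0$, and the transformation is combined with conjugation exactly when $\dot T<0$.
\end{itemize}
\end{corollary}

\begin{remark}
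\rm At the identity, the three cases of (iii) have generators whose $t$-components are spanned by $\{1,t\}$, $\{1,e^{4a_3t}\}$ and $\{1\}$. Together with the rotation and the four arbitrary functions in $\mu$ and $\sigma$, they give the algebras $L_1$, $L_2$ and $L_3$ of \cite[Theorem 2.1]{GHTCO}. Taking $c_1<0$ in the second case shows that the damped system has a local time-reversal symmetry when $b_1+2a_1=0$.
\end{remark}

\section{Conclusion}

For coupled Davey--Stewartson systems in three or more space dimensions, every differential dependence of a generic solution on other solutions comes from an explicit point transformation. Hence B\"acklund equivalence and point equivalence coincide. For the dust acoustic system, the condition $b_1+2a_1=0$ of \cite{GHTCO} is the exact criterion for removing a nonzero damping term by any B\"acklund correspondence.

The theorem does not exclude transformations that act only on special solutions. For example, undamped solutions that depend on one spatial direction reduce to the one-dimensional cubic Schr\"odinger equation and inherit its B\"acklund transformations. We have not treated $n=2$, where the proof of Lemma \ref{plane} breaks down and the integrable systems would have to be separated from the rest.

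\end{document}
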